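# Survival of the thermal Lifshitz point in three-dimensional superfluids and its critical behavior

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lower critical dimension of an $m$-axial Lifshitz point with continuous symmetry is generally taken to be $2+m/2$. On this basis, a Lifshitz point joining the uniform, Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) and normal phases has been excluded from isotropic three-dimensional superfluids. We show that this criterion fails for a $U(1)$ order parameter. We study a lattice model containing harmonic phase fluctuations and all vortex configurations. For $d=3$ we prove that superfluidity persists below a temperature set by the vortex core energy alone, however small the stiffnesses are. The transition temperature therefore stays positive at the Lifshitz boundary for $m=1,2,3$, whereas it vanishes in $d=2$. We then restore the anharmonic terms by renormalization group. The number $2+m/2$ turns out to be the *upper* critical dimension of the boundary between the two superfluids, which can remain continuous in $d=3$. In the isotropic case we find that this boundary can end at a tetracritical Lifshitz point, where vortex loops condense with three-dimensional XY exponents.

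## I. Introduction

A two-component Fermi gas with mismatched Fermi surfaces may pair at nonzero momentum [1,2]. In mean-field theory the resulting FFLO phase meets the uniform (BCS) superfluid and the normal fluid at a Lifshitz point [3]. There the gradient coefficient of the pairing field vanishes in $m$ of the $d$ directions.

Fluctuations strongly affect this picture. In an isotropic three-dimensional system, a state modulated along one axis has at most algebraic order [4]. Zdybel, Homenda, Chlebicki and Jakubczyk [5] drew a stronger conclusion from the Lifshitz point itself. The Goldstone fluctuations there diverge for $d\le 2+m/2$, which is the accepted lower critical dimension for $N\ge2$ order-parameter components [6–9]. They inferred that in an isotropic three-dimensional gas the Lifshitz point, and the FFLO phase with it, retreats to $T=0$.

The most recent study, by Kockler, Pawlowski and Skokov [10], treats the $O(2)$ model by functional renormalization group (RG). It finds a modulated phase with algebraic order in $d=3$, but retains the criterion. It argues that this phase cannot turn continuously into the uniform one for $d<4$, and finds a first-order boundary with a critical end point in place of the Lifshitz point.

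These arguments pass from divergent phase fluctuations to the loss of superfluidity. For $N=2$ that step is invalid, because a superfluid becomes normal only when vortices proliferate. In $d=2$ a vanishing stiffness does unbind the vortices [11]. In $d=3$ they are lines, and their core energy keeps them short even at zero stiffness. We prove this in a model that keeps the Gaussian fluctuations of Ref. [5] and adds the vortices exactly. We then examine the anharmonic terms by RG.

Several ingredients are known. Vortex expansions for long-range order go back to Refs. [12,13], and the duality between vortex loops and an XY model to Ref. [14]. Defect lines of finite energy are familiar from smectics [15] and from compact quantum Lifshitz theories [16]. The fixed point of the vortex-free phase action was studied in Refs. [17,18]. Our contributions are bounds that remain uniform as the stiffnesses vanish, the resulting stability of the thermal Lifshitz point, and its critical theory.

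Section II introduces the model. Section III contains the stability theorems and their proofs. Section IV treats the critical behavior by RG and scaling arguments, which are not rigorous. Section V gives a summary.

## II. Model and mean-field results

We use the Landau-Ginzburg functional of Refs. [5,10],

$$
\mathcal F=\int d^3x\left[r|\phi|^2+u|\phi|^4+\tfrac12 Z|\nabla\phi|^2+\tfrac12 Z_\parallel|\Delta\phi|^2\right],\qquad u,Z_\parallel>0. \tag{1}
$$

This is the isotropic case $m=3$. For $m<3$, the coefficient $Z$ changes sign along only $m$ axes.

For $r<0$ set $\phi=\phi_0\psi$ with $\phi_0^2=|r|/2u$, and define $\kappa=Z_\parallel\phi_0^2$ and $\xi=(Z_\parallel/|r|)^{1/4}$. Measuring lengths in units of $\xi$ and dropping a constant gives

$$
\frac{\mathcal F}{T}=\frac1{2g}\int d^3x\left[|\Delta\psi|^2+\zeta|\nabla\psi|^2+(|\psi|^2-1)^2\right],\qquad g=\frac{T\xi}{\kappa},\quad \zeta=\frac{Z\xi^2}{Z_\parallel}. \tag{2}
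$$

The Ginzburg parameter $g$ is small at low temperature.

For $\zeta<0$, put $Q^2=-\zeta/2$ and $\psi_0^2=1+Q^4/2$. After integration by parts, the integrand equals a constant plus

$$
e(\psi)=|\Delta\psi+Q^2\psi|^2+(|\psi|^2-\psi_0^2)^2 . \tag{3}
$$

The Fulde-Ferrell (FF) wave $\psi_0e^{i\mathbf Q\cdot\mathbf x}$ is therefore an absolute minimum. For $\zeta\ge0$ the minimum is uniform, and the integrand is at least $e(\psi)$ with $Q=0$.

At long distances the amplitude is frozen. In the original units, with $\phi=\phi_0e^{i\theta}$ and $\mathbf v=\nabla\theta$,

$$
\mathcal F=\int d^3x\left[\tfrac12\kappa(\nabla\cdot\mathbf v)^2+U(\mathbf v)\right],\qquad U=\tfrac12\rho v^2+\tfrac12\kappa v^4,\qquad \rho=Z\phi_0^2 . \tag{4}
$$

### A. Vortex core energy

The stiffness $\rho$ vanishes at the BCS–FF boundary, but the cost of a vortex does not.

**Lemma 1.** *There is $c>0$ such that, for all $0\le Q\le1$, every field with $\psi(0)=0$ satisfies $\int_{|x|<1}e(\psi)\ge c$.*

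*Proof.* Otherwise there is a sequence of such fields and values of $Q$ along which the integral tends to zero. The second term of Eq. (3) bounds the fields in $L^4$. The first then bounds $\Delta\psi$ in $L^2$. Interior elliptic estimates bound the fields in $H^2$ on the ball $|x|<1/2$. In three dimensions $H^2$ embeds compactly in the continuous functions, so a subsequence converges uniformly there. Its limit has constant modulus at least 1 and vanishes at the origin, which is impossible. ∎

The field vanishes along a vortex line. Covering the line with disjoint balls shows that each core length $\xi$ costs an energy $E\gtrsim\kappa/\xi$. Hence $E/T\gtrsim1/g$, uniformly across the boundary.

### B. Lattice model

We expand Eq. (4) to second order about a minimum of $U$, as in the Gaussian argument of Ref. [5], and keep all vortices. We use a lattice of spacing $\xi$, now set to one.

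Take the box $\{0,\dots,L\}^3$. Interior sites carry angles $\theta_x\in(-\pi,\pi]$, and $\theta=0$ on the boundary. Bonds touching an interior site carry integers $n_b$, and $n=0$ elsewhere. Let $\nabla$ be the lattice gradient from interior sites to these bonds. Define

$$
v=\nabla\theta+2\pi n,\qquad q=\operatorname{curl}n,\qquad H=\tfrac12\langle v,Kv\rangle+\tfrac12E\|q\|^2, \tag{5}
$$

$$
K=\operatorname{diag}(\rho_1,\rho_2,\rho_3)+\kappa\nabla\nabla^{T},\qquad \rho_\mu\ge0,\quad\kappa>0 . \tag{6}
$$

The weight is $e^{-H/T}$, and $\|K\|\le\max_\mu\rho_\mu+12\kappa$. The stiffnesses are the eigenvalues of the Hessian of $U$:

- On the BCS side, $\rho_\mu=\rho$ for $\mu\le m$.
- On the FF side, $\mathbf Q$ points along axis 1, $Q^2=|\rho|/2\kappa$ and $\rho_1=2|\rho|$. For $1<\mu\le m$, rotation invariance gives $\rho_\mu=0$. An anisotropy that pins $\mathbf Q$ makes these stiffnesses positive.
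- On both sides, $\rho_\mu=\rho_\perp>0$ for $\mu>m$.

On the FF side $v$ is the deviation from $\mathbf Q$. No linear term appears, since $U'(\mathbf Q)=0$. The pair correlation function is $e^{i\mathbf Q\cdot(x-y)}G(x,y)$, where $G=\langle e^{i(\theta_x-\theta_y)}\rangle$.

## III. Stability of the Lifshitz point

### A. Spin waves and vortices

Two fields $n$ with the same curl differ by $\nabla k$, with $k$ an integer function on interior sites. Summing over $k$ extends each $\theta_x$ to the real line. Introduce

$$
D=\nabla^TK\nabla>0,\qquad W=K-K\nabla D^{-1}\nabla^TK,\qquad \theta'=\theta+2\pi D^{-1}\nabla^TKn .
$$

Completing the square gives

$$
H=\tfrac12\langle\theta',D\theta'\rangle+2\pi^2\langle n,Wn\rangle+\tfrac12E\|q\|^2 . \tag{7}
$$

Here $0\le W\le K$, because $\langle n,Wn\rangle$ is the minimum of $\langle n+\nabla f,K(n+\nabla f)\rangle$ over real $f$. Also $W\nabla=0$.

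Let $P$ be the orthogonal projection onto divergence-free bond fields. The vortex energy depends only on $p=Pn$. The curl is injective on divergence-free fields and $\operatorname{curl}p=q$ is integer, so $p$ ranges over a lattice $\mathcal L$ spanning that space. The vortices thus form a centered Gaussian measure on $\mathcal L$, whose averages we write as $\langle\cdot\rangle_W$.

With $\sigma=\delta_x-\delta_y$, Eq. (7) gives the exact factorization

$$
G=e^{-T\Gamma/2}\,\big\langle e^{-2\pi i\langle h,n\rangle}\big\rangle_W,\qquad \Gamma=\langle\sigma,D^{-1}\sigma\rangle,\qquad h=K\nabla D^{-1}\sigma . \tag{8}
$$

Since $\nabla^Th=\sigma$ is integer, the exponential is unchanged by $n\to n+\nabla k$. It is therefore a character of $\mathcal L$. The first factor in Eq. (8) is the Gaussian result on which the usual criterion rests.

Setting $W=0$ defines the *loop gas*, with weight $e^{-E\|q\|^2/2T}$. Let $\chi(T)$ be the supremum over $L$ of the operator norm of its covariance of $p$, and put

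$$
T_*=\sup\{T:\chi(T)<\infty\}.
$$

The ratio $T_*/E$ is a pure number, independent of $K$.

To define the renormalized stiffness, replace $v$ by $v-A$ in the first term of Eq. (5). The free energy changes by $\frac12\langle A,\Upsilon A\rangle+O(A^4)$. Without vortices $\Upsilon=W$.

**Theorem 1.** *Let $T\le E/7$, $z=6e^{1-E/2T}$ and $s=\sum_{\ell\ge4}\ell^4z^\ell$. For every box and every symmetric $K\ge0$ with $D>0$,*

$$
e^{-T\Gamma/2}\,e^{-2\pi^2s\|h\|^2}\le G\le e^{-T\Gamma/2},\qquad \|h\|^2\le\|K\|\,\Gamma . \tag{9}
$$

**Theorem 2.** *One has $T_*\ge E/7$. For every $T<T_*$, every box and every such $K$,*

$$
W\left(1+\frac{4\pi^2\chi}{T}W\right)^{-1}\le\Upsilon\le W . \tag{10}
$$

For $T\le E/7$ we have $z<1/2$, so $s$ is finite, and $s=O(e^{-2E/T})$. Neither temperature threshold depends on the stiffnesses.

### B. Gaussian measures on lattices

Consider a centered Gaussian weight on any lattice in Euclidean space, and let $\Phi(a)=\langle e^{ia\cdot p}\rangle$. Theorem 2.1 of Regev and Stephens-Davidowitz [19], after Poisson summation, states that

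$$
\Phi>0,\qquad \Phi(a+b)\,\Phi(a-b)\ge\Phi(a)^2\,\Phi(b)^2 . \tag{11}
$$

We need two consequences. The first, and the moment inequality behind the second, are also due to these authors.

**Lemma 2.** *Multiply the weight by $e^{-t\langle p,Bp\rangle/2}$, with $B\ge0$ and $t\ge0$. Then $\Phi(a)$ is nondecreasing in $t$, and the covariance satisfies $\mathcal C_t^{-1}\ge\mathcal C_0^{-1}+tB$.*

*Proof.* Write $B$ as a sum of terms $bb^T$. By the inequality of arithmetic and geometric means, Eq. (11) gives

$$
\langle\cos(a\cdot p)\cos(b\cdot p)\rangle\ge\Phi(a)\Phi(b).
$$

At second order in $b$ this says that $\cos(a\cdot p)$ and $(b\cdot p)^2$ have nonpositive covariance. Hence $d\Phi/dt\ge0$.

Next take the logarithm of Eq. (11) and expand in $a$ and $b$ together. The second-order terms cancel, and the fourth-order terms give

$$
\operatorname{Cov}\big((a\cdot p)^2,(b\cdot p)^2\big)\ge2\langle a,\mathcal Cb\rangle^2 .
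$$

Thus $d\mathcal C/dt\le-\mathcal CB\mathcal C$, which is equivalent to $d\mathcal C^{-1}/dt\ge B$. ∎

Since $W\ge0$, the lemma reduces both theorems to estimates for the loop gas.

### C. The loop gas

The field $q$ is a conserved integer current on the links joining the centers of the unit cubes. Split it into connected components $\gamma$, which share no center. A component of length $\ell=\|\gamma\|_1\ge4$ has weight

$$
w_\gamma=e^{-E\|\gamma\|^2/2T}\le e^{-E\ell/2T}.
$$

By Euler's theorem it is traced by a closed walk of $\ell$ steps. At most $6^\ell$ components of length $\ell$ therefore pass through a given center, and there are at most $6^\ell$ classes under translation.

Each $\gamma$ equals $\operatorname{curl}n_\gamma$ for an integer field with $\|n_\gamma\|_1\le\ell^2$. To construct it, sort the steps of the walk by coordinate axis, exchanging adjacent steps along different axes. Each exchange sweeps one dual plaquette inside the bounding box of the walk. Fewer than $\ell^2$ exchanges are needed, and the sorted walk carries no net current. We choose $n_\gamma$ covariantly under translations and with $n_{-\gamma}=-n_\gamma$.

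For any real bond field $f$, the Cauchy-Schwarz inequality gives

$$
\langle f,n_\gamma\rangle^2\le\|n_\gamma\|_1\sum_b|n_\gamma(b)|f_b^2 .
$$

At fixed $b$, the sum of $|n_\gamma(b)|$ over translates of $\gamma$ is at most $\|n_\gamma\|_1$. Consequently

$$
\sum_\gamma w_\gamma e^{\ell(\gamma)}\langle f,n_\gamma\rangle^2\le s\|f\|^2 . \tag{12}
$$

*Proof of Theorem 1.* The upper bound follows from Eq. (8). With $f=\nabla D^{-1}\sigma$ we have $\|h\|^2=\langle f,K^2f\rangle\le\|K\|\langle f,Kf\rangle=\|K\|\Gamma$.

By Lemma 2, the vortex factor in Eq. (8) is at least its value in the loop gas. There each component can be reversed independently. That value is therefore $\mathcal Z_1/\mathcal Z_0$, where $\mathcal Z_t$ is the partition function of disjoint components with weights

$$
w_\gamma(t)=w_\gamma\left[1-t\big(1-\cos2\pi\langle h,n_\gamma\rangle\big)\right],\qquad 0\le t\le1 .
$$

These weights obey $|w_\gamma(t)|\le w_\gamma$. Since $z<1/2$,

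$$
\sum_{\gamma'\text{ meeting }\gamma}|w_{\gamma'}(t)|\,e^{\ell(\gamma')}\le\ell(\gamma)\sum_{\ell\ge4}z^\ell\le\ell(\gamma).
$$

This is the Kotecký-Preiss condition [20]. It implies that $\mathcal Z_t\ne0$, and that deleting all components meeting $\gamma$ changes $\ln\mathcal Z_t$ by at most $\ell(\gamma)$ in modulus. Equivalently, $|\partial\ln\mathcal Z_t/\partial w_\gamma(t)|\le e^{\ell(\gamma)}$. Integrating over $t$ and using Eq. (12),

$$
\left|\ln\frac{\mathcal Z_1}{\mathcal Z_0}\right|\le\sum_\gamma w_\gamma e^{\ell(\gamma)}\big(1-\cos2\pi\langle h,n_\gamma\rangle\big)\le2\pi^2s\|h\|^2 .\qquad∎
$$

*Proof of Theorem 2.* For divergence-free $f$, we have $\langle f,p\rangle=\sum_\gamma\langle f,n_\gamma\rangle$, summed over the components present. In the loop gas their signs are independent, and $\gamma$ is present with probability at most $w_\gamma$. Equation (12) then gives $\chi\le s$ for $T\le E/7$. By Lemma 2, $\chi$ is nondecreasing in $T$, so it is finite for all $T<T_*$.

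In the presence of $A$, the middle term of Eq. (7) becomes $\frac12\langle2\pi p-A,W(2\pi p-A)\rangle$. Differentiating twice gives

$$
\Upsilon=W-\frac{4\pi^2}{T}\,W\mathcal CW,
$$

where $\mathcal C$ is the covariance of $p$ under $\langle\cdot\rangle_W$. Lemma 2 gives $0\le\mathcal C\le(\chi^{-1}+4\pi^2W/T)^{-1}$. Substitution yields Eq. (10). ∎

### D. The normal phase

Put $K_*=\|K\|+3E/\pi^2$. Since $\|\operatorname{curl}\|^2\le12$, we have $H\le\frac12K_*\|v\|^2$.

If the angles are restricted to multiples of $2\pi/J$, then $v$ ranges over a lattice and Lemma 2 applies. Letting $J\to\infty$ bounds $G$ above by the correlation function of the nearest-neighbor Villain model with coupling $K_*/T$.

That function is a ratio of sums over integer currents $j$ with weight $e^{-T\|j\|^2/2K_*}$, with and without a source at $x$ and a sink at $y$. A current with these sources contains a self-avoiding path from $x$ to $y$, if the boundary counts as one site. Subtracting a unit current along the path raises the weight by at least $e^{T/2K_*}$ per bond.

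For $T>4K_*$, paths through the boundary are negligible as $L\to\infty$, and

$$
G\le\sum_{\ell\ge\|x-y\|_1}6\cdot5^{\ell-1}e^{-2\ell}.
$$

The model thus has exponentially decaying pair correlations at high temperature, uniformly near $\rho=0$.

### E. Phase diagram

Sine waves diagonalize $D$. For $x,y$ at fixed distance from the center of the box, $L\to\infty$ gives

$$
\Gamma=\int\frac{d^3k}{(2\pi)^3}\,\frac{2\,[1-\cos k\cdot(x-y)]}{\sum_\mu\rho_\mu\hat k_\mu^2+\kappa(\hat k^2)^2},\qquad\hat k_\mu=2\sin\frac{k_\mu}2 . \tag{13}
$$

This tends to a finite limit $\Gamma_\infty$ at large separation exactly when at least two of the $\rho_\mu$ are positive. Theorem 1 then gives the following for every $T\le E/7$.

**BCS side.** There is long-range order for every $\rho>0$ and every $m$. As $\rho\to0$, $\Gamma_\infty$ stays finite for $m=1$, while

$$
\Gamma_\infty\simeq\frac{\ln(1/\rho)}{4\pi\sqrt{\rho_\perp\kappa}}\quad(m=2),\qquad\Gamma_\infty\simeq\frac1{2\pi\sqrt{\rho\kappa}}\quad(m=3).
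$$

For $m=3$ one finds $W=\rho P$ and $h=\nabla(\nabla^T\nabla)^{-1}\sigma$, whose norm is bounded independently of $\rho$ and of the separation. The condensate density and the transverse stiffness then obey

$$
|\langle e^{i\theta}\rangle|^2=\exp\left[-\frac{T}{4\pi\sqrt{\rho\kappa}}+O(1)\right],\qquad\frac1\rho\le\frac1\Upsilon\le\frac1\rho+\frac{4\pi^2\chi}{T}, \tag{14}
$$

where the left side of the first relation denotes the large-distance value of $G$. The divergence found in Ref. [5] is real. It makes the condensate vanish *at* $\rho=0$, but leaves the transition temperature positive as $\rho\to0$.

**FF side.** There is long-range order at wavevector $\mathbf Q$ for every $\rho<0$ if $m\le2$, or if $m=3$ and $\mathbf Q$ is pinned. In the rotation-invariant case with $m=3$, Eq. (13) gives, normal to $\mathbf Q$,

$$
\Gamma\simeq\frac{\ln|x-y|}{2\pi\sqrt{2|\rho|\kappa}} .
$$

Hence $G$ lies between two power laws. This is the algebraic order of Ref. [4], now shown to persist up to the boundary. By Theorem 2, the stiffness along $\mathbf Q$ remains positive however large the decay exponent becomes.

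The two superfluids therefore meet along the whole segment $\rho=0$, $0<T\le E/7$, with no normal region between them. Their common boundary ends at a finite temperature by Sec. III D. The cases $m=2$ and $m=3$ both fall in the range $d\le2+m/2$.

**Isotropic boundary.** For $m=3$ and $\rho=0$, $W$ vanishes identically. The partition function is exactly a Gaussian factor times that of the loop gas. The loop gas is the current representation of a three-dimensional Villain model at inverse temperature $T/E$, and $\chi$ is its orbital susceptibility.

Accepting that this well-studied model has a single transition, its critical coupling [21] locates the end point at

$$
T_L=T_*\approx0.333\,E . \tag{15}
$$

Below $T_L$, $G$ decays exponentially on the boundary itself, since $\Gamma\simeq|x-y|/4\pi\kappa$, although the vortices remain bound. Pair correlations on this line cannot distinguish it from the normal phase.

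**Two dimensions.** Equation (8) also holds in $d=2$, where it gives $G\lesssim|x-y|^{-T/(2\pi\sqrt{\rho_1\rho_2})}$. The pair susceptibility is finite for $T>4\pi\sqrt{\rho_1\rho_2}$, so the transition temperature vanishes with either stiffness, in agreement with Ref. [11].

In this model, then, the thermal Lifshitz point is absent in $d=2$ and present in $d=3$, for every $m\ge1$.

## IV. Lifshitz critical behavior

We now restore the quartic term in Eq. (4). It could invalidate the preceding picture by forcing a first-order transition or by destroying the vortex line tension. We examine both possibilities and then the end point.

### A. The boundary between the superfluids

Without vortices the action depends only on $\mathbf v=\nabla\theta$. The loop integrals contain the propagator of $\mathbf v$, and the divergent quantity $\langle\theta^2\rangle$ never enters them. For $N\ge3$, by contrast, the curvature of the order-parameter sphere produces interactions involving the undifferentiated Goldstone fields. These underlie the criterion of Ref. [6].

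Rescale the stiff directions by $b$ and the soft ones by $b^{1/2}$. The field $\theta$ has dimension $(d-m/2-2)/2$, so the coupling of $(\nabla_\parallel\theta)^4$ has eigenvalue

$$
y_4=2+\frac m2-d . \tag{16}
$$

For $N=2$, the number $2+m/2$ is thus the upper critical dimension of the BCS–FF boundary. In $d=3$ the coupling is irrelevant for $m=1$ and marginally irrelevant for $m=2$ [22]. The harmonic description of the boundary then holds up to logarithms.

For the isotropic case put $d=4-\epsilon$. Rotation invariance allows just one quartic coupling. We specialize the RG functions of Ref. [18] to a single scalar field. In terms of their couplings, set $\bar u=(\lambda/2+\mu)/96\pi^2$. Then

$$
\beta(\bar u)=-\epsilon\bar u+30\bar u^2+20\bar u^3,\qquad\nu^{-1}=2-18\bar u+54\bar u^2,\qquad\eta=1080\,\bar u^3 .
$$

There is an infrared-stable zero at $\bar u=\epsilon/30-\epsilon^2/1350+O(\epsilon^3)$, with

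$$
\nu^{-1}=2-\frac35\epsilon+\frac{11}{150}\epsilon^2+O(\epsilon^3),\qquad\eta=\frac{\epsilon^3}{25}+O(\epsilon^4). \tag{17}
$$

Here $\nu$ governs the correlation length of $\mathbf v$, whose scaling dimension is $\Delta_v=(d-2+\eta)/2$.

The bare coupling in Eq. (4) is positive, and of order $g$ at the scale $\xi$. For small $g$ it flows to this fixed point. The transition is therefore continuous just below four dimensions, contrary to the general argument of Ref. [10].

Setting $\epsilon=1$ gives $\nu\approx0.68$ and $\eta\approx0.04$. At a distance $\delta$ from the boundary, the FF wavevector and the BCS stiffness behave as

$$
Q\sim|\delta|^{\nu(1+\eta)/2}\approx|\delta|^{0.35},\qquad\Upsilon\sim|\delta|^{\nu(2-\eta)}\approx|\delta|^{1.33}. \tag{18}
$$

### B. Vortex lines on the boundary

In $d=3$ the quartic coupling becomes of order one at the length $\ell_G=\xi/g$. On scales $R>\ell_G$, critical fluctuations of $\mathbf v$ have size $\ell_G^{-1}(\ell_G/R)^{\Delta_v}$.

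A straight vortex imposes a velocity $1/R$. Relative to the fluctuations, this perturbation has strength $(\ell_G/R)^{(1-\eta)/2}$, which decreases with distance. The free energy is even in the circulation, so these scales contribute to the line tension an amount of order

$$
T\int_{\ell_G}^\infty\frac{dR}{R^2}\left(\frac{\ell_G}R\right)^{1-\eta}\sim\frac{gT}{\xi}.
$$

Shorter-scale fluctuations and the entropy of the line contribute $O(T/\xi)$. By Lemma 1, the core contributes at least a constant times $T/g\xi$.

The tension is thus positive for small $g$. Large loops are exponentially rare, and small loops only renormalize local couplings. The fixed point of Eq. (17) is stable against vortices.

### C. The end point

As $g$ grows, the tension decreases. We describe loops near their condensation by a complex field $\Psi$, as in Ref. [14]:

$$
S=S_v[\mathbf v]+\int d^3x\left[|(\nabla-i\mathbf a)\Psi|^2+r_\Psi|\Psi|^2+u_\Psi|\Psi|^4+\frac{i}{2\pi}\mathbf a\cdot\nabla\times\mathbf v+w|\Psi|^2v^2\right]. \tag{19}
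$$

Here $S_v$ is Eq. (4) divided by $T$, with $\mathbf v$ now unconstrained. Integration over $\mathbf a$ equates $\nabla\times\mathbf v$ to $2\pi$ times the vortex current $\mathbf J$.

If $w$ and the minimal coupling are omitted, Eq. (19) has a product fixed point. The field $\Psi$ is at the three-dimensional XY critical point, and the curl-free field $\mathbf v$ is at the fixed point of Eq. (17). In the harmonic model this factorization is exact, as shown in Sec. III E. We test its stability by the method of Ref. [23].

The coefficient of $\mathbf a\cdot\nabla\times\mathbf v$ is fixed by the quantization of circulation, so $\Delta_a=2-\Delta_v$. The same dimension follows from the Ward identity for the supercurrent, which is proportional to $\nabla\times\mathbf a$ [24]. The conserved current $\mathbf J$ has dimension 2. The minimal coupling $\mathbf a\cdot\mathbf J$ therefore has eigenvalue

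$$
y_a=3-\Delta_a-2=\Delta_v-1=-\frac{1-\eta}2\approx-0.48 . \tag{20}
$$

The condition $\Delta_v<1$ is precisely the condition that $\langle\theta^2\rangle$ diverge. The divergence used to exclude the Lifshitz point is what makes this coupling irrelevant.

For the coupling between the two energy densities we use $\nu_{XY}^{-1}=1.4886$ [25] and Eq. (17):

$$
y_w=\nu_{XY}^{-1}+\nu^{-1}-3\approx-0.04 . \tag{21}
$$

The term $\mathbf J\cdot\mathbf v$ is forbidden by inversion, and $|\Psi|^2\nabla\cdot\mathbf v$ by the symmetry $\phi\to\phi^*$ of Eq. (1). Products involving the XY stress tensor or higher operators have dimension above 3.

To this accuracy, only $\rho$ and $r_\Psi$ are relevant. The fixed point is reached by tuning two parameters, such as temperature and imbalance. Four phases meet there:

| | $\langle\mathbf v\rangle=0$ | $\langle\mathbf v\rangle\ne0$ |
|---|---|---|
| Vortices bound | BCS superfluid | FF superfluid |
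| Vortices condensed | Normal fluid | Nonsuperfluid polar phase |

The last phase is a melted FF state that still breaks rotation and inversion symmetry, akin to those discussed in Refs. [4,16]. The Lifshitz point is tetracritical, with correlation-length exponents $\nu_{XY}=0.672$ and $\nu\approx0.68$. It is distinct from the fixed point of the expansion about $d=8$ and from the $O(N)$ model in $d-m/2$ dimensions used in Ref. [5].

The margin in Eq. (21) is small, and its sign rests on a two-loop estimate. A positive value would change the asymptotic nature of the end point. It would not affect Sec. III or the continuous boundary at smaller $g$.

## V. Summary

We have proved that the criterion $d>2+m/2$ is not necessary for a thermal Lifshitz point in a $U(1)$ system. In the three-dimensional model of Eq. (5), the uniform and FF superfluids retain their order and stiffness up to their common boundary, throughout a temperature range fixed by the vortex core energy. This holds for all $m$. The FF order is algebraic in the fully rotation-invariant case and long-ranged otherwise. The mechanism of Ref. [5] for confining the FFLO phase to $T=0$, and so producing a quantum Lifshitz point, operates in $d=2$ but fails in $d=3$.

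The theorems treat the phase harmonically about a mean-field minimum. We have not proved them for Eq. (1) or for a microscopic Fermi Hamiltonian. For Eq. (1) at small Ginzburg parameter, our RG analysis gives a continuous boundary, and it identifies a tetracritical end point that is stable at two-loop accuracy.

We do not exclude first-order transitions at particular couplings, such as those reported in Ref. [10], but divergent phase fluctuations do not require them. A numerical test should monitor the vortex line tension or the fluctuations of $\mathbf v$, because the condensate vanishes faster than any power near the isotropic boundary, as in Eq. (14).
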